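\documentclass[aps,prl,reprint]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Full-Contrast Supersolid Droplets near the Lifshitz Point of a Raman Spin-Orbit-Coupled System}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive the leading-order theory of self-bound droplets in a three-dimensional Bose mixture near collapse, for arbitrary Raman coupling. We show that spin-orbit coupling can change the scaling law of the critical atom number. If $\gamma$ is the large ratio of the spin and density couplings, this number is $19.0|\gamma|^{5/2}$ without Raman beams. Near the Lifshitz point, where the two band minima merge, its smallest value lies between $9.4|\gamma|^{9/4}$ and $16.7|\gamma|^{9/4}$. The same exponent holds for droplets with many stripes, whose contrast approaches one. Away from this point the droplets are oblate spheroids. At high density we find their critical number in closed form, and it lies below that of an ordinary droplet. We also give elementary two-sided bounds, valid at all densities, on the Lee-Huang-Yang energy at and above the Lifshitz point.
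\end{abstract}

\maketitle

A pair of Raman lasers can tie the spin of an atom to its momentum and so reshape its kinetic energy~\cite{lin}. In a Bose gas, this synthetic Spin-Orbit Coupling (SOC) produces a stripe phase, which has a periodic density and is superfluid~\cite{li12,ketterle}. A Bose mixture with attraction between its components can instead form a self-bound droplet, held against collapse by the Lee-Huang-Yang (LHY) energy~\cite{petrov,exp}. Such a droplet exists only above a critical atom number $N_{\rm crit}$. Since $N_{\rm crit}$ is set by the kinetic energy, SOC offers a way to control it.

This Letter concerns the one-body Hamiltonian
\begin{equation}
\hat h=k^2+1+2k_x\sigma_z-\frac{\Omega}{2}\sigma_x ,
\label{h}
\end{equation}
where $\Omega$ is the Raman coupling. Lengths are in units of the inverse SOC wave number $1/k_0$, and energies in units of $\hbar^2k_0^2/2m$. With $C=\Omega/4$, the lower band is
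\begin{equation}
\epsilon_-(\vec k)=k_\perp^2+\Big(\sqrt{k_x^2+C^2}-1\Big)^2-C^2 .
\label{band}
\end{equation}
For $\Omega<4$ it has two minima, at $k_x=\pm k_1$ with $k_1=\sqrt{1-C^2}$. They merge at the Lifshitz point $\Omega=4$, where the dispersion along $x$ is quartic.

Striped droplets in three dimensions were predicted by S\'anchez-Baena, Boronat and Mazzanti~\cite{sbm}, who computed the LHY energy numerically and fitted it. They obtained critical numbers for $\Omega\le1$, where the stripe contrast is at most about $25\%$. They used a spherical envelope and dropped the SOC terms from the mean-field energy, and found that $N_{\rm crit}$ grows with $\Omega$. Xiong and Yin~\cite{xiong} studied the bulk liquid numerically and left finite droplets open. Droplets at finite detuning have also been considered~\cite{chiral}. In two and one dimensions, a transition from striped to unmodulated droplets has been found using the LHY energy of the mixture without SOC~\cite{sachdeva,kaur}.

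We extend the theory of finite three-dimensional droplets to all $\Omega$, keeping SOC in both the kinetic and the LHY energy and using no fits. The trend found in Ref.~\cite{sbm} reverses in a denser liquid, where the Raman coupling raises the contrast and lowers $N_{\rm crit}$. Near $\Omega=4$ it lowers the exponent of Petrov's law~\cite{petrov} from $5/2$ to $9/4$. Our energy functionals are the leading order of a systematic expansion within Bogoliubov theory. The inequalities are proved for these functionals in the Supplementary Information.

As in Ref.~\cite{sbm}, we take contact interactions with $a_{+1,+1}=a_{-1,-1}=a$. In terms of the density $n$ and the spin density $S=\Psi^\dagger\sigma_z\Psi$,
\begin{equation}
\hat H=\int d^3r\Big[\hat\Psi^\dagger K\hat\Psi+\frac{g_s}{2}:\!\hat S^2\!:+\frac{g_s}{2\gamma}:\!\hat n^2\!:\Big].
\label{H}
\end{equation}
Here $K=\hat h-\min\epsilon_-\ge0$, $g_s=8\pi a_s$, $a_s=(a-a_{+1,-1})/2$ and $\gamma=(a-a_{+1,-1})/(a+a_{+1,-1})$. A state is self-bound if its energy is negative, and $N_{\rm crit}$ is the threshold for this to happen. Dilute droplets require $\gamma$ to be large and negative. We define
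\begin{equation}
\Lambda=\frac{1}{|\gamma|a_s},\qquad G=2g_sn=16\pi a_sn ,
\end{equation}
and let $|\gamma|\to\infty$ at fixed $\Lambda$. The value of $\Lambda$ is tuned through $k_0$. The variable $G$ stays of order one and we do not expand in it. The gas parameter $na_s^3=Ga_s^2/16\pi$ tends to zero.

The first two terms of Eq.~(\ref{H}) dominate. Their mean-field energy is nonnegative, and it vanishes only if $K\Psi=0$ and $S=0$. For $\Omega<4$ this requires equal populations of the two minima, which gives the stripe state with density $n(1+C\cos2k_1x)$. Thus $C$ is the contrast. For $\Omega\ge4$ the condensate is uniform. We denote by $w_p$ the average of $(1+C\cos\vartheta)^p$ over $\vartheta$ in the first case, and set $w_p=1$ in the second. The mean-field attraction and the LHY energy enter together at the next order, and give
\begin{equation}
\frac{E}{V}=\frac{G^2}{64\pi}\big[F_\Omega(G)-\Lambda w_2\big].
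\label{eos}
\end{equation}
The LHY function $F_\Omega$ is increasing and concave for every $\Omega$. At large $G$ it behaves as $(32/15\pi)w_{5/2}\sqrt G$.

For $\Omega\ge4$ and all $G\ge0$ we find
\begin{equation}
\kappa(\Omega+G/4)\le F_\Omega(G)\le\kappa(\Omega+G/2),
\label{sandwich}
\end{equation}
where, with $\sin\varphi=2/\sqrt\Omega$,
\begin{multline}
\kappa(\Omega)=\frac{\Omega}{8}\bigg[2\varphi+(\sqrt2+\cos\varphi)\sin\varphi\\
-\ln\frac{\sqrt2+1+\tan(\varphi/2)}{\sqrt2+1-\tan(\varphi/2)}\bigg].
\label{kappa}
\end{multline}
The upper bound is exact through first order in $G$, and is $4\%$ too high as $G\to\infty$. At the Lifshitz point,
\begin{align}
\kappa(4)&=\tfrac12\big[\pi+\sqrt2-\ln(1+\sqrt2)\big]\simeq1.837,\nonumber\\
\kappa'(4)&=\tfrac18\big[\pi-\ln(1+\sqrt2)\big]\simeq0.283 .
\label{k4}
\end{align}
A liquid exists there if and only if $\Lambda>\kappa(4)$. Near this threshold it is stabilized by a three-body repulsion~\cite{bulgac}, of the kind known in Rabi-coupled mixtures~\cite{rabi}.

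These values can be compared with existing numerics. Just below $\Omega=4$ the stripe period is long, and averaging the uniform result over it gives $E_{\rm LHY}/N=6\pi\kappa(4)na_s^2=34.6\,na_s^2$ at low density. The fit of Ref.~\cite{sbm}, extrapolated to $\Omega=4$, has the coefficient $36.6$. For $\gamma=-21$ our threshold is $a=0.0247$. This is consistent with Ref.~\cite{xiong}, where the liquid at the slightly larger value $a=0.0296$ ends at $\Omega\simeq3.5$.

We turn to finite droplets, first at fixed $\Omega<4$. Let $u^2(\vec r)$ be the local value of $G$, averaged over a period. The energy is
\begin{multline}
E=\frac{1}{16\pi a_s}\int d^3r\Big\{|\nabla_\perp u|^2+k_1^2(\partial_xu)^2\\
+\frac{a_s}{4}u^4\big[F_\Omega(u^2)-\Lambda w_2\big]\Big\}.
\label{env}
\end{multline}
The substitution $\vec r_\perp=2\vec\rho/\sqrt{a_s}$, $x=2k_1X/\sqrt{a_s}$ makes this functional isotropic and removes $a_s$. By symmetric rearrangement the ground state is spherical in the new variables. The droplet is therefore an oblate spheroid with axis ratio $k_1$ for every $N$, and
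\begin{equation}
N_{\rm crit}=k_1\,\mathcal N(\Omega,\Lambda)\,|\gamma|^{5/2},
\label{n52}
\end{equation}
with $\mathcal N$ independent of $\gamma$ and finite when $\Lambda w_2>F_\Omega(0)$. For $\Omega>4$ one replaces $k_1$ by $\sqrt{1-4/\Omega}$. The stripes carry a supercurrent along $x$. Indeed, a phase gradient $P$ at fixed period costs at least the band energy $k_1^2P^2$ per atom, so the superfluid fraction is at least $k_1^2$.

For $\Lambda\gg1$ the liquid has $G\gg1$, and Eq.~(\ref{env}) becomes a rescaled form of Petrov's functional. This gives
\begin{equation}
\frac{N_{\rm crit}}{N_P}=\frac{\sqrt{1-C^2}\;w_{5/2}}{(1+C^2/2)^{5/2}}\le\sqrt{\frac{1-C^2}{1+C^2/2}} ,
\label{dense}
\end{equation}
where $N_P=19.0|\gamma|^{5/2}$ is the critical number without SOC~\cite{petrov}. A droplet with $80\%$ contrast needs only about half as many atoms as an ordinary one. The droplets of Ref.~\cite{sbm} are in the opposite regime $G\ll1$, where the repulsion $F_\Omega(0)$ cancels part of the attraction and raises $N_{\rm crit}$.

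The factor $k_1$ in Eq.~(\ref{n52}) vanishes at $\Omega=4$, which signals a different scaling law. The relevant variable is
\begin{equation}
s=\frac{1-C^2}{\sqrt{a_s}}\simeq\frac{4-\Omega}{2\sqrt{a_s}} .
\end{equation}
For $s$ of order one, the stripe period and the thickness of the droplet are comparable, and the wave function no longer splits into stripes and an envelope. We now let $u$ be the full lower-band amplitude, with $u^2=16\pi a_sn(\vec r)$. Its phase remains stiff, so $u$ is real, but it may change sign. In the variables $\vec r_\perp=2\vec\rho/\sqrt{a_s}$ and $x=X/a_s^{1/4}$, the energy for $s\ge0$ is a positive multiple of
\begin{equation}
\mathcal E=\int\Big\{|\nabla_\rho u|^2+|(\partial_X^2+s)u|^2+u^4\big[F_4(u^2)-\Lambda\big]\Big\},
\label{lif}
\end{equation}
and the atom number is
\begin{equation}
N=\frac{(\Lambda|\gamma|)^{9/4}}{4\pi}\,\mathcal M,\qquad \mathcal M=\int u^2 .
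\label{mass}
\end{equation}
Relative corrections are of order $(1+s)|\gamma|^{-1/2}$. For $s<0$ the kinetic energy is larger than at $s=0$, so $N_{\rm crit}$ cannot be smaller there. Functionals of this type also describe modulated superconductors~\cite{buzdin}.

Our main result is the binding threshold of Eq.~(\ref{lif}). There is no droplet for $\Lambda\le\kappa(4)$. For every $\Lambda>\kappa(4)$ and $s\ge0$,
\begin{equation}
c_1\sqrt{1+s}\;|\gamma|^{9/4}\le N_{\rm crit}\le c_2\sqrt{1+s}\;|\gamma|^{9/4},
\label{main}
\end{equation}
with positive constants that depend only on $\Lambda$. Optimizing over the Raman coupling and wave number,
\begin{equation}
9.4\,|\gamma|^{9/4}\le\inf_{s,\Lambda}N_{\rm crit}\le16.7\,|\gamma|^{9/4}.
\label{opt}
\end{equation}
Hence $N_{\rm crit}/N_P\to0$ as $|\gamma|\to\infty$. Together with Eq.~(\ref{n52}), the lower bound shows that no choice of $\Omega$ improves on the exponent $9/4$ at fixed $\Lambda$. The exponent arises because a quartic direction counts as half a dimension, a fact known from the theory of wave collapse~\cite{fibich}. The density scales as $|\gamma|$ and the radius as $|\gamma|^{1/2}$, as in an ordinary droplet, but the thickness scales only as $|\gamma|^{1/4}$.

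The internal structure is governed by the ratio $s/\sqrt\mu$, where
\begin{equation}
\mu=\max_G\,G\,[\Lambda-F_4(G)]
\end{equation}
is the scaled binding energy per atom of the liquid at $s=0$. For $s>0$, every self-bound state has the form
\begin{equation}
u=Ae^{i\sqrt sX}+{\rm c.c.},\qquad \frac{\int|\partial_XA|^2}{\int|A|^2}<\frac{\mu}{s}.
\label{stripes}
\end{equation}
For $s\gg\sqrt\mu$ the amplitude $A$ varies slowly. The density $4|A|^2\cos^2(\sqrt sX+\arg A)$ then has full contrast, over a width of at least $s/(\pi\sqrt\mu)$ periods. The law $|\gamma|^{9/4}$ thus applies to droplets with as many stripes as desired, at the price of the factor $\sqrt s$ in Eq.~(\ref{main}).

The same functional locates the end of the stripe phase in the bulk. The uniform zero-momentum liquid is the ground state for $s\le s_c$, and a modulated liquid has lower energy for $s>s_c$, with
\begin{equation}
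0<s_c\le\sqrt{\mu/10}.
\label{sc}
\end{equation}
The transition lies at $\Omega_c\simeq4-2s_c\sqrt{a_s}$, strictly below the Lifshitz point. Between the two, the liquid condenses at the top of the barrier that separates the band minima. No plane-wave liquid intervenes, because it would pay for the phase stiffness. This is the three-dimensional counterpart of the transition in Refs.~\cite{sachdeva,kaur}.

The upper bound in Eq.~(\ref{opt}) comes from a single-layer trial state with $\Lambda=6$ and $s=1.3$. For the value $\gamma=-21$ of Ref.~\cite{sbm}, this means $\Omega\simeq3.8$ and $a_s=1/126$, or $k_0\simeq3\,\mu{\rm m}^{-1}$ for a scattering length of $50$ Bohr radii. The leading-order bound is then $N_{\rm crit}\le1.6\times10^4$, against $N_P=3.8\times10^4$. The expansion parameter at this point is $k_1^2\simeq0.1$, and we have not computed the first correction.

In conclusion, we have obtained the theory of Raman-coupled droplets over the whole range of the Raman coupling. Near the Lifshitz point the stripe contrast tends to one and the critical number scales as $|\gamma|^{9/4}$ instead of $|\gamma|^{5/2}$. The optimal prefactor is fixed to within a factor $1.8$. Its exact value, the order of the transition at $s_c$, and the effect of unequal intraspecies scattering lengths remain open.

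\widetext
\newpage

\centerline{\Large\textbf{SUPPLEMENTARY INFORMATION}}

\bigskip\noindent\textbf{Structure of the Lee-Huang-Yang energy}\medskip

After the rescaling $\Psi\to\Psi/\sqrt{16\pi a_s}$, the action has a prefactor $1/a_s$. At fixed $G$, each loop therefore costs a factor $a_s$. The last term of Eq.~(\ref{H}) carries a further factor $1/|\gamma|=\Lambda a_s$. The energy density of order $1/a_s$ vanishes on the condensate. The order $a_s^0$ consists of the mean-field value of the last term, $-\Lambda w_2G^2/64\pi$, and the one-loop energy of the first two. This is the usual prescription of evaluating the LHY energy at the collapse threshold~\cite{petrov,sbm}.

For $\Omega<4$, let $\chi_+$ and $\chi_-=\sigma_x\chi_+$ be the real spinors at the two minima. They satisfy $\chi_\pm^\dagger\sigma_z\chi_\pm=\mp k_1$, $\chi_-^\dagger\sigma_z\chi_+=0$ and $\chi_-^\dagger\chi_+=C$. The state $\sum_\pm A_\pm\chi_\pm e^{\pm ik_1x}$ thus has
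\begin{equation}
S=-k_1\big(|A_+|^2-|A_-|^2\big).
\label{spin}
\end{equation}
Up to a phase and a translation, the condensate is $\sqrt n\,\Phi$ with $\Phi=\sum_\pm\chi_\pm e^{\pm ik_1x}/\sqrt2$. For $\Omega\ge4$, $\Phi$ is the constant spinor with $\sigma_x=1$.

The antiunitary map $\Theta\Psi=\sigma_x\Psi^*$ commutes with $K$ and leaves $\Phi$ invariant. Write a fluctuation as $\xi+i\eta$, with $\xi$ and $\eta$ invariant under $\Theta$. Then $\Phi^\dagger\sigma_z\xi$ and $\Phi^\dagger\sigma_z\eta$ are imaginary, so $S=2i\sqrt n\,\Phi^\dagger\sigma_z\eta$ to first order. With $v=\sigma_z\Phi$, the quadratic energy is
\begin{equation}
\langle\xi,K\xi\rangle+\langle\eta,(K+Gvv^\dagger)\eta\rangle .
\end{equation}
The squared frequencies are the eigenvalues of $K(K+Gvv^\dagger)$. We use $\int\frac{d\omega}{2\pi}\ln\frac{\omega^2+\omega_1^2}{\omega^2+\omega_0^2}=\omega_1-\omega_0$ to write the normal-ordered zero-point energy as
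\begin{equation}
\frac12\int\frac{d\omega}{2\pi}\,{\rm Tr}\big[\ln(1+G\Pi)-G\Pi\big],\qquad
\Pi(\omega)=v^\dagger\frac{K}{K^2+\omega^2}\,v\ge0 .
\label{det}
\end{equation}
Expressing the bare couplings through scattering lengths adds $w_2G^2\int\frac{d^3k}{(2\pi)^3}\frac1{16k^2}$ per unit volume. This cancels the ultraviolet divergence of the $G^2$ term of Eq.~(\ref{det}), and the finite remainder is $G^2F_\Omega(0)/64\pi$. For the rest we use $\ln(1+y)-y+y^2/2=y^3\int_0^1\tau^2d\tau/(1+\tau y)$, which gives
\begin{equation}
F_\Omega(G)=F_\Omega(0)+\frac{32\pi}{V}\int\frac{d\omega}{2\pi}\int_0^1d\tau\,\tau^2\,{\rm Tr}\,\frac{G\Pi^3}{1+\tau G\Pi}.
\label{rep}
\end{equation}
This is a positive superposition of functions $G/(1+\lambda G)$ with $\lambda\ge0$. Hence $F_\Omega$ is increasing and concave, and $(GF_\Omega)''>0$.

At large $G$, Eq.~(\ref{rep}) is dominated by $k^2\sim|\omega|\sim G$. There $K\simeq k^2$ and $v$ varies slowly, so the trace becomes a phase-space integral with $\Pi=|\Phi(x)|^2k^2/(k^4+\omega^2)$. The result is the ordinary LHY energy density $G^{5/2}/30\pi^2$ at the local density. Averaging over $x$ gives $F_\Omega\simeq(32/15\pi)w_{5/2}\sqrt G$.

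\bigskip\noindent\textbf{The LHY energy at and above the Lifshitz point}\medskip

The LHY energy of the zero-momentum phase of the repulsive gas was studied in Ref.~\cite{zheng}. In our case, for $\Omega\ge4$ and in the eigenbasis of $\sigma_x$,
\begin{equation}
K=\begin{pmatrix}k^2&2k_x\\2k_x&k^2+\Omega\end{pmatrix},\qquad vv^\dagger=\begin{pmatrix}0&0\\0&1\end{pmatrix}.
\label{Kmat}
\end{equation}
Put $t=k_x/k$, $B=k^2+\Omega-4t^2$ and $D=2k^2+\Omega$. Then ${\rm tr}\,K=D$, $\det K=k^2B$ and $\det(K+Gvv^\dagger)=k^2(B+G)$. The two frequencies obey
\begin{equation}
\omega_1^2+\omega_2^2=D^2-2k^2B+G(k^2+\Omega),\qquad\omega_1\omega_2=k^2\sqrt{B(B+G)},
\end{equation}
and therefore
\begin{equation}
(\omega_1+\omega_2)^2=D^2+GD-k^2\big(\sqrt{B+G}-\sqrt B\big)^2 .
\label{sum}
\end{equation}
Define $Y=D+G/2-\omega_1-\omega_2$. The LHY energy density is $\frac12\int\frac{d^3k}{(2\pi)^3}(G^2/8k^2-Y)$, so
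\begin{equation}
F_\Omega(G)=\frac2\pi\int_0^1dt\int_0^\infty dk\,\Big(1-\frac{8k^2Y}{G^2}\Big).
\label{Fint}
\end{equation}
Equation~(\ref{sum}) is equivalent to
\begin{equation}
Y(2D+G-Y)=\frac{G^2}{4}\bigg[1+\frac{4k^2}{(\sqrt{B+G}+\sqrt B)^2}\bigg].
\label{Y}
\end{equation}
Since $(\sqrt{B+G}-\sqrt B)^2\le G$ and $k^2\le D$, Eq.~(\ref{sum}) also gives $0\le Y\le G/2$. Moreover, $4B+G\le(\sqrt{B+G}+\sqrt B)^2\le4B+2G$. Inserting both facts into Eq.~(\ref{Y}) yields
\begin{equation}
J(\Omega+G/2)\le\frac{8Y}{G^2}\le J(\Omega+G/4),\qquad J(\Omega)=\frac1D\Big(1+\frac{k^2}{B}\Big).
\label{J}
\end{equation}
This proves Eq.~(\ref{sandwich}), with $\kappa=\frac2\pi\int_0^1dt\int_0^\infty dk\,(1-k^2J)$.

To evaluate $\kappa$, set $c^2=\Omega/2$ and $b^2=\Omega-4t^2$. Then
\begin{equation}
1-k^2J=\frac{(c^2+b^2/2)k^2+c^2b^2}{(k^2+c^2)(k^2+b^2)},\qquad
\kappa=\frac12\int_0^1dt\,\Big[c+b+\frac{c^2}{c+b}\Big].
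\label{kint}
\end{equation}
The substitution $2t=\sqrt\Omega\sin\phi$, with $z=b/c=\sqrt2\cos\phi$, gives
\begin{equation}
\kappa=\frac\Omega8\int_0^\varphi d\phi\,\Big[z+z^2+1-\frac1{1+z}\Big],
\end{equation}
which integrates to Eq.~(\ref{kappa}). Differentiating with $d\varphi/d\Omega=-\tan\varphi/2\Omega$ gives $\kappa'(4)=\kappa(4)/4-\sqrt2/8$, as in Eq.~(\ref{k4}).

By Eq.~(\ref{Y}), $8Y/G^2=J(\Omega+G/2)+O(G^2)$ at each $\vec k$. By Eq.~(\ref{J}) and the convexity of $J$, the quantity $[J(\Omega)-8Y/G^2]/G$ lies between $0$ and $-J'(\Omega)/2$, which is integrable. Dominated convergence gives $F_\Omega=\kappa+\kappa'G/2+o(G)$, so the upper bound is exact to first order.

We need two more consequences. First, $F_4(8)\le\kappa(8)=(3+\pi-\ln2)/2\simeq2.7242$. Second, the last integrand in Eq.~(\ref{kint}) increases with $b$, so $\kappa(\Omega)/\sqrt\Omega$ increases with $\Omega$. Since $4+G/4\ge2\sqrt G$,
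\begin{equation}
F_4(G)\ge\tfrac12\kappa(4)\sqrt{4+G/4}\ge fG^{1/4},\qquad f=\kappa(4)/\sqrt2\simeq1.2991 .
\label{f}
\end{equation}

\bigskip\noindent\textbf{Derivation of the droplet functionals}\medskip

By Eq.~(\ref{eos}), the binding energy per atom is of order $a_s$. A self-bound condensate is therefore built from lower-band states with $K=O(a_s)$.

At fixed $\Omega<4$, these states lie within $O(\sqrt{a_s})$ of the two minima, where Eq.~(\ref{band}) gives $K\simeq k_\perp^2+k_1^2(k_x\mp k_1)^2$. The amplitudes $A_\pm$ thus vary over many periods. By Eq.~(\ref{spin}), an imbalance between them costs an energy of order one per atom, so $|A_+|=|A_-|$. Their phases enter only through the kinetic energy, which is lowest when they are constant. The LHY energy comes from wavelengths of order one, so Eq.~(\ref{eos}) applies locally. This gives Eq.~(\ref{env}). In the scaled variables $N=k_1(\Lambda|\gamma|)^{5/2}\int u^2/2\pi$, which is Eq.~(\ref{n52}). For $\Omega>4$ the argument is the same, with $K\simeq k_\perp^2+(1-4/\Omega)k_x^2$.

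Petrov~\cite{petrov} found that $\int(|\nabla\phi|^2-3\phi^4+2|\phi|^5)$ takes negative values when $\int\phi^2$ exceeds $22.55$. By rescaling, the threshold for $\int(|\nabla u|^2-\lambda_1u^4+\lambda_2|u|^5)$ is $\int u^2=22.55\times3^{5/2}\lambda_2/(2\lambda_1^{5/2})$. For $\Lambda\gg1$ we have $\lambda_1=\Lambda w_2$ and $\lambda_2=32w_{5/2}/15\pi$, so
\begin{equation}
N_{\rm crit}=22.55\,\frac{24\sqrt3}{5\pi^2}\,\frac{k_1w_{5/2}}{w_2^{5/2}}\,|\gamma|^{5/2}.
\end{equation}
Here $w_2=1+C^2/2$ and $w_3=1+3C^2/2\le w_2^3$. The Cauchy-Schwarz inequality gives $w_{5/2}^2\le w_2w_3\le w_2^4$, and Eq.~(\ref{dense}) follows.

Near $\Omega=4$, the occupied momenta are $k_\perp\sim a_s^{1/2}$ and $k_x\sim q$, with $q^2=(1+s)\sqrt{a_s}\ll1$. We first determine the phase of the condensate. In the basis of Eq.~(\ref{Kmat}), write $\Psi=e^{i\theta}(\psi,\,h_1+ih_2)$ with $\psi,h_1,h_2$ real. Then $S=2\psi h_1$. To second order in derivatives along $x$, the kinetic and spin energies are
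\begin{equation}
\psi'^2+\psi^2\theta'^2+(\Omega+G)h_1^2+\Omega h_2^2+4h_1\psi\theta'-4h_2\psi' ,
\end{equation}
up to a constant per atom. Minimizing over $h_1$ and $h_2$ leaves
\begin{equation}
\Big(1-\frac4\Omega\Big)\psi'^2+\Big(1-\frac4{\Omega+G}\Big)\psi^2\theta'^2 .
\end{equation}
The second coefficient is the known superfluid fraction of the zero-momentum phase~\cite{zhang}. At $\Omega=4$ the amplitude stiffness vanishes, while the phase stiffness remains $G/(4+G)$. A phase gradient $\theta'\sim q$ would cost $q^2\gg a_s$ per atom and is excluded. A transverse variation of $\theta$ only adds kinetic energy. The lower-band amplitude $u$ can therefore be taken real. Conversely, any real $u$ gives a spinor invariant under $\Theta$, for which $S=0$ exactly. Its kinetic energy follows from Eq.~(\ref{band}):
\begin{equation}
K=k_\perp^2+\tfrac14(k_x^2-k_1^2)^2\big[1+O(q^2)\big]\simeq\frac{a_s}{4}\big[p_\perp^2+(p_X^2-s)^2\big],
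\label{symbol}
\end{equation}
where $\vec p$ is the scaled momentum. For $s<0$ the last bracket is $p_\perp^2+p_X^4+2|s|p_X^2$.

It remains to check that the LHY energy is local although the band is flat. The operator $\Pi$ is built from the resolvent of the longitudinal part of $K$, displaced by $\zeta=k_\perp^2\pm i\omega$. For $q^4\ll|\zeta|\lesssim1$, its range along $x$ is $|\zeta|^{-1/4}$, which is short compared with $1/q$. Only the region $|\zeta|\lesssim q^4$ responds nonlocally. Its measure $\int d^2k_\perp d\omega$ is $O(q^8)$, and the only nonlocal term in Eq.~(\ref{det}) is a logarithm, so this region is negligible. Elsewhere the gradient expansion applies, and parity makes its first correction $O(q^2)$. Setting $\Omega=4$ in the LHY term and $16\pi a_sn=u^2$ also causes relative errors $O(q^2)$. The interaction energy density is thus $u^4[F_4(u^2)-\Lambda]/64\pi$. With Eq.~(\ref{symbol}), this gives Eqs.~(\ref{lif}) and (\ref{mass}).

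The remaining statements are exact for Eq.~(\ref{lif}). We write $F=F_4$, denote the kinetic part of $\mathcal E$ by $T$, and denote its symbol by $\mathcal K=p_\perp^2+(p_X^2-s)^2$. A transverse dilation raises $\mathcal M$ and lowers $\mathcal E/\mathcal M$, so all atom numbers above $N_{\rm crit}$ are bound. If $\Lambda\le\kappa(4)=F(0)$, then $\mathcal E\ge0$. From now on $\Lambda>\kappa(4)$.

\bigskip\noindent\textbf{Lower bounds on the critical number}\medskip

We use the standard Fourier route to Gagliardo-Nirenberg inequalities; see Ref.~\cite{fjmm} for isotropic fourth-order dispersions. This section holds for complex $u$ as well. Suppose that for some $\alpha>1$ and all $E>0$,
\begin{equation}
\mathcal V(E)\equiv\int_{\mathcal K<E}\frac{d^3p}{(2\pi)^3}\le\nu E^\alpha .
\end{equation}
For every $\lambda>0$ it follows that
\begin{equation}
\int\frac{d^3p}{(2\pi)^3}\frac{1}{(\mathcal K+\lambda)^{\alpha+1}}=(\alpha+1)\int_0^\infty\frac{\mathcal V(E)\,dE}{(E+\lambda)^{\alpha+2}}\le\frac\nu\lambda .
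\end{equation}
Let $r=2+2/\alpha$ and $r'=r/(r-1)$. The sharp Hausdorff-Young inequality~\cite{beckner} states that $\|u\|_r^2\le\beta^3\|\hat u\|_{r'}^2$, where $\beta=r'^{1/r'}r^{-1/r}$ and the momentum measure is $d^3p/(2\pi)^3$. H\"older's inequality then gives
\begin{equation}
\|u\|_r^2\le\beta^3(T+\lambda\mathcal M)(\nu/\lambda)^{1/(\alpha+1)} .
\end{equation}
Choosing $\lambda=T/(\alpha\mathcal M)$, we obtain
\begin{equation}
\int|u|^r\le\big[\beta^3(1+1/\alpha)\big]^{1+1/\alpha}(\alpha\nu\mathcal M)^{1/\alpha}\,T .
\end{equation}
Let $Q=\sup_GG^{1-1/\alpha}[\Lambda-F(G)]$, which is finite by Eq.~(\ref{f}). If $\mathcal E<0$, then $T<Q\int|u|^r$, and hence
\begin{equation}
\mathcal M>\frac{\big[\beta^3(1+1/\alpha)\big]^{-(\alpha+1)}}{\alpha\nu Q^\alpha}.
\label{lower}
\end{equation}

We apply this twice. Integration over $\vec p_\perp$ gives $\mathcal V(E)=E^{5/4}I(s/\sqrt E)/8\pi^2$, where
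\begin{equation}
I(y)=\int dp\,\big[1-(p^2-y)^2\big]_+=
\begin{cases}\frac{8}{15}(1+y)^{3/2}(3-2y),&0\le y\le1,\\[4pt]
\int_{-1}^1(1-z^2)(y+z)^{-1/2}dz,&y\ge1 .\end{cases}
\end{equation}
The second expression decreases with $y$, so the maximum is $I(1/2)=4\sqrt6/5$. We may thus take $\alpha=5/4$ and $\nu=\sqrt6/10\pi^2$ for all $s$. Then $r=18/5$ and $\ln\beta\simeq-0.12079$, and Eq.~(\ref{lower}) gives $\mathcal M>19.41\,Q^{-5/4}$. By Eq.~(\ref{f}),
\begin{equation}
Q^{5/4}\le\sup_GG^{1/4}\big(\Lambda-fG^{1/4}\big)_+^{5/4}=\frac{4\Lambda}{9f}\Big(\frac{5\Lambda}{9}\Big)^{5/4}.
\end{equation}
Therefore $\Lambda^{9/4}\mathcal M>118.2$. By Eq.~(\ref{mass}), $N>9.4|\gamma|^{9/4}$ for all $s$ and $\Lambda$, which is the lower bound in Eq.~(\ref{opt}).

For $s>0$ we also have
\begin{equation}
(p_X^2-s)^2\ge s\,(|p_X|-\sqrt s)^2 .
\label{quad}
\end{equation}
The set $\mathcal K<E$ then lies inside two ellipsoids, each of volume $4\pi E^{3/2}/(3\sqrt s)$. We may take $\alpha=3/2$ and $\nu=1/(3\pi^2\sqrt s)$, and Eq.~(\ref{lower}) gives $\mathcal M>c(\Lambda)\sqrt s$ with $c(\Lambda)>0$. The two estimates together prove the lower bound in Eq.~(\ref{main}).

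\bigskip\noindent\textbf{Upper bounds on the critical number}\medskip

Let $g$ be the positive Gaussian with $g^2=G_0\exp(-\rho^2/R^2-X^2/L^2)$.

For Eq.~(\ref{main}), take $u=g\cos\sqrt sX$ and fix $G_0>0$ with $F(G_0)<\Lambda$. A Gaussian has a positive Fourier transform, so $\frac12\int g^2\le\mathcal M\le\int g^2$ and $\int u^4\ge\frac38\int g^4$. Also, $|(\partial_X^2+s)u|^2\le(\partial_X^2g)^2+4s(\partial_Xg)^2$. Since $F$ is increasing,
\begin{equation}
\frac{\mathcal E}{\mathcal M}\le\frac1{R^2}+\frac3{2L^4}+\frac{4s}{L^2}-\frac{3G_0}{16\sqrt2}\big[\Lambda-F(G_0)\big].
\end{equation}
This is negative if $R$ and $L/\sqrt{1+s}$ are large constants that depend only on $\Lambda$. Then $\mathcal M\le\pi^{3/2}G_0R^2L$ is at most a constant times $\sqrt{1+s}$, as required.

For Eq.~(\ref{opt}) we use Jensen's inequality. Because $F$ is concave,
\begin{equation}
\int u^4F(u^2)\le F(\bar G)\int u^4,\qquad\bar G=\frac{\int u^6}{\int u^4}.
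\label{jensen}
\end{equation}
Take $u=g$ and $s=1/(2L^2)$. Then $\bar G=(2/3)^{3/2}G_0$ and $\int u^4=(3/4)^{3/2}\bar G\mathcal M$. With $\bar G=8$ and $\Lambda=6$,
\begin{equation}
\frac{\mathcal E}{\mathcal M}\le\frac1{R^2}+\frac1{2L^4}-U,\qquad U=8\,(3/4)^{3/2}\,[6-\kappa(8)]\simeq17.02 .
\end{equation}
The right side vanishes for $1/R^2=4U/5$ and $1/(2L^4)=U/5$, and it is negative for any larger $R$. At this point $s\simeq1.30$ and
\begin{equation}
\mathcal M=8\Big(\frac{3\pi}2\Big)^{3/2}\,\frac54\Big(\frac52\Big)^{1/4}U^{-5/4}\simeq3.721 .
\end{equation}
Since $6^{9/4}\times3.721/4\pi<16.7$, the upper bound in Eq.~(\ref{opt}) follows.

\bigskip\noindent\textbf{Stripes in the droplets and in the bulk liquid}\medskip

Let $u$ be real with $\mathcal E<0$. The definition of $\mu$ gives $T<\mu\mathcal M$. Define $Ae^{i\sqrt sX}$ as the part of $u$ with $p_X>0$. Then $\mathcal M=2\int|A|^2$, and Eq.~(\ref{quad}) gives $T\ge2s\int|\partial_XA|^2$. This proves Eq.~(\ref{stripes}). By the uncertainty relation, twice the root-mean-square width of $|A|^2$ along $X$ exceeds $\sqrt{s/\mu}$. This length contains $s/(\pi\sqrt\mu)$ periods $\pi/\sqrt s$.

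In the bulk, integrals are understood as spatial averages. The best uniform liquid has $u^2=G_*$, the maximizer in the definition of $\mu$, and its energy per atom is $s^2-\mu$. For any real $u$, integration by parts gives
\begin{equation}
\mathcal E-(s^2-\mu)\mathcal M=\int\big[|\nabla_\rho u|^2+u''^2-2su'^2+W(u)\big],\qquad
W=u^2\big\{\mu-u^2[\Lambda-F(u^2)]\big\}\ge0,
\label{excess}
\end{equation}
where primes denote $\partial_X$. The uniform liquid is a ground state exactly when this expression is nonnegative for all $u$. The expression is nonincreasing in $s$, so the condition holds up to some value $s_c$ and fails beyond it.

For the upper bound, take $u=u_0\cos\sqrt sX$. Then $T=0$, $\int u^4=\frac34u_0^2\mathcal M$ and $\bar G=\frac56u_0^2$. Choosing $\bar G=G_*$ in Eq.~(\ref{jensen}) gives $\mathcal E/\mathcal M\le-\frac9{10}\mu$. This is below $s^2-\mu$ when $s^2>\mu/10$.

For the lower bound we use an interpolation inequality of the kind proved for double wells in Ref.~\cite{csz}. The function $W$ vanishes only at $0$ and $\pm\sqrt{G_*}$. These minima are nondegenerate because $\mu>0$ and $(GF)''>0$, and $W/u^2\to\infty$ at large $|u|$. Hence $W\ge c_0d^2$ for some $0<c_0\le1$, where $d(u)$ is the distance to the nearest minimum.

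Consider a unit interval in $X$, and let $\|\cdot\|$ be the $L^2$ norm on it. On a subset of measure at least $1/3$, the nearest minimum is the same point $u_*$. Split this subset into three consecutive parts of equal measure. The first and last parts each contain a point where $|u-u_*|\le3\|d\|$, and these points are at least $1/9$ apart. By the mean value theorem, $|u'|\le54\|d\|$ somewhere between them. Thus $|u'|\le54\|d\|+\|u''\|$ on the whole interval. Squaring and summing over intervals,
\begin{equation}
\int u'^2\le\frac{54^2+1}{c_0}\int\big[u''^2+W(u)\big].
\end{equation}
Equation~(\ref{excess}) is therefore nonnegative for $2s\le c_0/(54^2+1)$. This gives $s_c>0$ and completes the proof of Eq.~(\ref{sc}).

\end{document}
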